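# Exact color trace and suppression law for diquarks in a Polyakov-loop background

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Gaussian diquark contribution to the thermodynamic potential of the PNJL model is evaluated without averaging the quark loop over color. The result is a closed expression in the traced Polyakov loop $\Phi$ and its conjugate. Its Pauli blocking factor contains, besides the generalized Fermi function, an ordinary Fermi function at the baryon chemical potential, which the Polyakov loop does not suppress. We derive the leading low-temperature term in every quark-number sector, with error estimates. At $\Phi=0$ the diquark pressure has the activation energy $\min\{2m,\ m+m_D-3|\mu|,\ 3m_D-6|\mu|\}$, where $m$ and $m_D$ are the quark and diquark masses. The established suppression law $e^{-3m_D/T}$ at $\mu=0$ therefore holds if and only if $m_D\le m/2$. For heavier diquarks the baryon number is carried by a quark-diquark exchange term, which is repulsive in the NJL model and becomes attractive in the confining background.

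## I. Introduction

The Nambu–Jona-Lasinio (NJL) model describes chiral symmetry breaking and two-quark correlations, but it does not confine [1]. Its Polyakov-loop extension (PNJL) removes colored states statistically [2,3]. When the traced Polyakov loop $\Phi$ vanishes, the Boltzmann factor $e^{-m/T}$ of a quark is replaced by $e^{-3m/T}$. Mesons are included by inserting the resulting generalized Fermi function into the NJL polarization loop [4].

Blaschke, Dubinin and Buballa applied the generalized Beth-Uhlenbeck approach [5] to diquarks in this background [6]. They obtained a generalized Bose function, which suppresses diquarks as $e^{-3m_D/T}$ at $\Phi=0$. The construction was later extended to colored clusters of up to six quarks [7]. In both works all color components of a cluster share one phase shift. In Ref. [6] it is computed with the generalized Fermi function, as for mesons, and in Ref. [7] it is modeled. A diquark, however, is blocked by only two of the three colors, and these two colors also fix its fugacity. The color sums of the blocking factor and of the Bose function do not factorize.

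Several related results are known. Blanquier kept the separate color chemical potentials in a numerical study of diquark masses and obtained color-dependent complex values [8]. Markó and Szép expressed the color sums of the quark-pion two-loop graph through $\Phi$ [9]. Maslov and Blaschke showed the importance of Landau damping for the meson pressure [10]. Megías, Ruiz Arriola and Salcedo classified graphs by the thermal windings and triality of their quark lines, and noted that corrections of order $e^{-2m/T}$ arise beyond one quark loop [11]. We use their winding expansion, which also underlies the diagrammatic virial expansion for cold atoms [12]. To our knowledge, the diquark potential itself has not been obtained with the exact color trace.

In the present work we carry out this trace at arbitrary temperature and chemical potential. We then determine the low-temperature behavior of the full Gaussian potential, including the continuum, the Landau cut and the zero-point energy. This gives the exact range of validity of the suppression law of Ref. [6], and the law that replaces it outside that range.

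## II. Diquark fluctuations in PNJL quark matter

We consider the model of Ref. [6] with $N_f=2$ flavors and three colors,

$$
\begin{aligned}
\mathcal L={}&\bar q\,[i\gamma^\nu\partial_\nu-m_0+\gamma_0(\mu-iA_4)]\,q+G_S\big[(\bar qq)^2+(\bar q\,i\gamma_5\vec\tau q)^2\big]\\
&+G_D\sum_{A=2,5,7}(\bar q\,i\gamma_5\tau_2\lambda_Aq^c)(\bar q^c i\gamma_5\tau_2\lambda_Aq)-\mathcal U(\Phi,\bar\Phi;T).
\end{aligned}\tag{1}
$$

There is no diquark condensate. The constituent mass $m>0$ and the fields $\Phi,\bar\Phi$ define the background and are treated as parameters. Let $\beta=1/T$ and $\lambda=e^{\beta\mu}$. A quark of color $a$ has the fugacity $x_a=\lambda u_a$, where the eigenvalues $u_a$ of $e^{-i\beta A_4}$ obey

$$
u_1u_2u_3=1,\qquad \sum_a u_a=3\bar\Phi,\qquad \sum_a u_a^{-1}=3\Phi .\tag{2}
$$

We allow complex $A_4$, so that $\Phi$ and $\bar\Phi$ are independent, and we write $t_l=\sum_a u_a^l$.

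The occupation numbers are $f_a(\varepsilon)=(e^{\beta\varepsilon}/x_a+1)^{-1}$ and $\bar f_a(E)=1-f_a(-E)$. The generalized Fermi and Bose functions are [4,6]

$$
f^+_\Phi(E)=\frac13\sum_a f_a(E)=\frac{\bar\Phi Y+2\Phi Y^2+Y^3}{1+3\bar\Phi Y+3\Phi Y^2+Y^3},\qquad Y=\lambda e^{-\beta E},\tag{3}
$$

$$
g^+_\Phi(z)=\frac T3\,\partial_z\ln\mathcal N(z),\qquad
\mathcal N(z)=1-3\Phi X+3\bar\Phi X^2-X^3,\qquad X=\lambda^2e^{-\beta z}.\tag{4}
$$

The functions $f^-_\Phi$ and $g^-_\Phi$ follow from $\mu\to-\mu$, $\Phi\leftrightarrow\bar\Phi$. The result of Ref. [6] for diquarks and antidiquarks together is

$$
\Omega^{\rm BU}[\delta]=-3\int_q\int_0^\infty\frac{d\omega}{\pi}\,\big[g^+_\Phi(\omega)+g^-_\Phi(\omega)\big]\,\delta(\omega,\mathbf q),\tag{5}
$$

with a color-independent phase shift $\delta$ and $\int_q=\int d^3q/(2\pi)^3$.

We start one step earlier, from the Gaussian integral over the pair fields [5,13]. Label the diquark made of colors $a,b$ by the missing color $c$. Then

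$$
\Omega_D=T\sum_{c=1}^3\sum_n\int_q\ln\big[1-4G_D\Pi_c(z_n,\mathbf q)\big],\qquad e^{\beta z_n}=x_ax_b=\frac{\lambda^2}{u_c}.\tag{6}
$$

The sum over $z_n=z_0+2\pi inT$ is taken symmetrically, with $|\mathrm{Im}\,z_0|\le\pi T$.

The polarization function is the NJL loop of Ref. [5] with a separate fugacity on each line. Put $\mathbf p'=\mathbf p-\mathbf q$, $E=E_p=\sqrt{p^2+m^2}$ and $E'=E_{p'}$. With the quark propagator $S_a(\tau,\varepsilon)=[1-f_a(\varepsilon)]e^{-\varepsilon\tau}$ for $0<\tau<\beta$, one has at the Matsubara points

$$
\begin{aligned}
\Pi_c(z,\mathbf q)&=N_f\int_p w\sum_{s,s'=\pm}\kappa_{ss'}\int_0^\beta d\tau\,e^{z\tau}S_a(\tau,sE)\,S_b(\tau,s'E')\\
&=N_f\int_p w\sum_{s,s'=\pm}\kappa_{ss'}\,\frac{1-f_a(sE)-f_b(s'E')}{sE+s'E'-z}.
\end{aligned}\tag{7}
$$

Here $w$ is a regulator, and $\kappa_\pm=1\pm(m^2+\mathbf p\cdot\mathbf p')/EE'$ is the Dirac trace of two energy projectors. In terms of the pair mass $M^2=(E+E')^2-q^2$,

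$$
\kappa_+=\frac{M^2}{2EE'},\qquad 0\le\kappa_-=\frac{q^2-(E-E')^2}{2EE'}\le\frac{q^2}{2m^2}.\tag{8}
$$

We impose the three-momentum cutoff in the rest frame of the pair, $w=\theta(2E_\Lambda-M)$. Since we keep the zero-point energy, we also restrict $\int_q$ to $|\mathbf q|\le\Lambda_D$, with arbitrary $\Lambda_D>0$. All momenta then lie in a bounded set. By the invariance of two-body phase space, the vacuum loop depends only on $Q^2=z^2-q^2$:

$$
\Pi_0=8N_f\int_{|\mathbf p|<\Lambda}\frac{d^3p}{(2\pi)^3}\,\frac{E}{4E^2-Q^2}.\tag{9}
$$

We assume a stable vacuum, $4G_D\Pi_0(0)<1$. The function $\Pi_0$ increases for $Q^2<4m^2$ and is negative above $4E_\Lambda^2$. It has a positive imaginary part in the upper half of the $Q^2$ plane and vanishes as $1/Q^2$ at infinity. Hence

$$
D(z)\equiv\Big[\frac1{4G_D}-\Pi_0\Big]^{-1}=4G_D+\int\frac{d\sigma(M)}{\omega_M^2-z^2},\qquad \omega_M=\sqrt{M^2+q^2},\tag{10}
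$$

with a finite positive measure $\sigma$. This measure consists of a continuum on $[2m,2E_\Lambda]$ and at most one bound state. The bound state has mass $0<m_D<2m$, energy $E_D=\omega_{m_D}$ and weight $Z=1/\Pi_0'(m_D^2)$. We assume that it exists unless stated otherwise.

For the same reasons

$$
\ln(1-4G_D\Pi_0)=-\int_0^\infty\frac{d\omega}\pi\,\frac{2\omega\,\delta_0(\omega,\mathbf q)}{\omega^2-z^2}.\tag{11}
$$

The vacuum phase shift obeys $0\le\delta_0\le\pi$. It vanishes outside $[E_D,\omega_{2E_\Lambda}]$ and equals $\pi$ between $E_D$ and $\omega_{2m}$.

## III. Exact color trace for the diquark thermodynamic potential

The substitution $\mathbf p\to\mathbf q-\mathbf p$ exchanges $E$ and $E'$ and leaves $w$ and $\kappa_\pm$ unchanged. Applying it to the terms with $f_b$ in Eq. (7) gives $\Pi_c=\Pi_0-B_c$, where

$$
B_c(z,\mathbf q)=N_f\int_p w\,\Big\{[f_a(E)+f_b(E)]\,R(z)+[\bar f_a(E)+\bar f_b(E)]\,R(-z)\Big\},\tag{12}
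$$

$$
R(z)=\frac{\kappa_+}{E+E'-z}+\frac{\kappa_-}{E-E'-z}=\frac1E\,\frac{2(Ez-\mathbf p\cdot\mathbf q)}{2(Ez-\mathbf p\cdot\mathbf q)-Q^2}.\tag{13}
$$

If a Matsubara point is real, the separate terms are principal values. Their sum (7) is regular.

The eigenvalues can now be eliminated. By Eq. (2), $\mathcal N(z)=\prod_c(1-X/u_c)$. The Matsubara points of color $c$ are the solutions of $X(z)=u_c$. The points of all three colors together are therefore the zeros of $\mathcal N$, counted with multiplicity.

At each of these points the frequency determines the eigenvalue of the missing color, so that $u_cY=XY=e^{-\beta(E+z-3\mu)}$. With the ordinary Fermi function $n(\varepsilon)=(e^{\beta\varepsilon}+1)^{-1}$ this means

$$
f_c(E)=n(E+z-3\mu),\qquad \bar f_c(E)=n(E-z+3\mu).\tag{14}
$$

Inserting $f_a+f_b=3f^+_\Phi-f_c$ and its antiquark analogue into Eq. (12), we arrive at our first result,

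$$
\boxed{\ \Omega_D=T\int_q\ \sum_{z:\ \mathcal N(z)=0}\ln\Big\{1-4G_D\big[\Pi_0(z,\mathbf q)-B_\Phi(z,\mathbf q)\big]\Big\}\ }\tag{15}
$$

with

$$
B_\Phi=N_f\int_p w\,\Big\{\big[3f^+_\Phi(E)-n(E+z-3\mu)\big]R(z)+\big[3f^-_\Phi(E)-n(E-z+3\mu)\big]R(-z)\Big\}.\tag{16}
$$

Equations (6) and (15) agree term by term. The identity holds for all $T$ and $\mu$ at which the Gaussian approximation is defined, and for any color-independent regulator symmetric in the two lines. Only $\Phi$ and $\bar\Phi$ appear.

The sum in Eq. (15) runs over the poles of $g^+_\Phi$, so the Bose function of Ref. [6] is the exact summation kernel. What changes is the propagator. The prescription of Ref. [6] puts $2f^\pm_\Phi$ in place of the square brackets in Eq. (16). The difference for quarks, $f^+_\Phi-f_c$, vanishes for all colors only if $u_1=u_2=u_3$. At $\Phi=\bar\Phi=0$ the frequencies are $2\mu+2\pi inT/3$, and that prescription gives precisely the NJL potential at temperature $T/3$. The exact brackets instead remain of order $e^{-\beta E}$.

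The same trace gives the joint distribution of a diquark of energy $\omega$ and a quark that blocks it. The Bose function of color $c$ is $b_c=X/(u_c-X)$, with $\sum_cb_c=3g^+_\Phi$. The elementary identity $f_cb_c=n(E+\omega-3\mu)(1+b_c-f_c)$ yields

$$
\sum_c b_c\,(f_a+f_b)=9f^+_\Phi g^+_\Phi-3\,n(E+\omega-3\mu)\,\big(1+g^+_\Phi-f^+_\Phi\big).\tag{17}
$$

This replaces the factorized value $6f^+_\Phi g^+_\Phi$. Its leading term at $\Phi=\bar\Phi=0$ is the unsuppressed distribution of a baryon of energy $E+\omega$.

## IV. Quark-number sectors at low temperature

We subtract $\Omega_{\rm vac}=-3\int_q\int d\omega\,\delta_0/\pi$, which is independent of $T$ at fixed $m$, and expand in the fugacity:

$$
\Omega_D-\Omega_{\rm vac}=\sum_{N=-\infty}^{\infty}\lambda^N\,\Omega_N(T,\Phi,\bar\Phi).\tag{18}
$$

Charge conjugation gives $\Omega_{-N}(\Phi,\bar\Phi)=\Omega_N(\bar\Phi,\Phi)$, so we take $N\ge0$. We shall need the Boltzmann integrals

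$$
\rho=\int_pe^{-\beta E}\simeq\Big(\frac{mT}{2\pi}\Big)^{3/2}e^{-\beta m},\qquad
\rho_k=\int_qe^{-k\beta E_D}\simeq\Big(\frac{m_DT}{2\pi k}\Big)^{3/2}e^{-k\beta m_D},
$$

where $\simeq$ means that the ratio tends to one as $T\to0$.

Throughout this section $T$ is sufficiently small and $(\Phi,\bar\Phi)$ lies in a bounded subset of $\mathbb C^2$, so that the $u_a^{\pm1}$ are bounded. All estimates are uniform on this set, and $C$ denotes constants independent of $T$, momenta and frequencies.

### A. Bound on the medium term

Fix $0\le\mu_0<m_D/2$. Let $\lambda$ be complex with $e^{-\beta\mu_0}\le|\lambda|\le e^{\beta\mu_0}$, and put $\epsilon=\rho\,e^{\beta\mu_0}$. At the Matsubara points $|\mathrm{Re}\,z|\le2\mu_0+CT$, which stays below $m_D$. By Eq. (10), $D$ is bounded there and equals $4G_D+O(|z|^{-2})$. The occupation numbers obey $|f_a(E)|,|\bar f_a(E)|\le Ce^{\beta(\mu_0-E)}$.

The $\kappa_+$ terms of $B_c$ are thus $O(\epsilon)$, because their denominators are bounded away from zero.

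For the $\kappa_-$ terms we use the first line of Eq. (7). Take $s=-$ and $s'=+$, the other case being analogous, and put $\tau=\xi\beta$. Then

$$
|e^{z\tau}S_aS_b|\le C|x_a|^{\xi-1}|x_b|^{\xi}e^{-\beta[(1-\xi)E+\xi E']}\le Ce^{\beta\mu_0}e^{-\beta[(1-\xi)E+\xi E']}.
$$

The function $E_p$ is uniformly convex on bounded sets. Hence there is an $\alpha>0$ with

$$
(1-\xi)E+\xi E'\ge E_{\mathbf p-\xi\mathbf q}+\alpha\,\xi(1-\xi)\,q^2 .
$$

Integrating over $\mathbf p$ and using Eq. (8), we bound these terms by

$$
C\epsilon\,q^2\beta\int_0^1d\xi\,e^{-\alpha\beta q^2\xi(1-\xi)}\le\frac{4C\epsilon}{\alpha}.
$$

At large $|z|$ we have $R=-2/z+O(|z|^{-2})$. Altogether,

$$
|B_c|\le\frac{C\epsilon}{1+|z|},\qquad B_c=\frac{h_c}{z}+O\Big(\frac{\epsilon}{|z|^2}\Big)\quad(|z|\to\infty),\tag{19}
$$

where $h_c=O(\epsilon)$ does not depend on $z$.

We now write the logarithm in Eq. (6) as $\ln(1-4G_D\Pi_0)+\ln(1+DB_c)$. The first part is summed with Eq. (11) and $T\sum_n2\omega/(\omega^2-z_n^2)=1+b_c+\bar b_c$, where $\bar b_c$ is the antidiquark Bose function. It gives $\Omega_{\rm vac}+\Omega^{\rm BU}[\delta_0]$. Expanding the second part, we obtain

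$$
\begin{gathered}
\Omega_D-\Omega_{\rm vac}=\Omega^{\rm BU}[\delta_0]+\Omega^{(1)}+\Omega^{(2)}+O(\epsilon^3),\\
\Omega^{(1)}=T\sum_{c,n}\int_qDB_c=O(\epsilon),\qquad
\Omega^{(2)}=-\frac T2\sum_{c,n}\int_q(DB_c)^2=O(\epsilon^2).
\end{gathered}\tag{20}
$$

In $\Omega^{(1)}$ the terms $n$ and $-n$ are combined. Their sum is $O(\epsilon/|z_n|^2)$ at large $|z_n|$, by Eq. (19).

All sums converge uniformly, so $\Omega_D$ is holomorphic in $\lambda$ on the annulus. Being symmetric in the $u_a$, it is also holomorphic in $\Phi$ and $\bar\Phi$. This justifies Eq. (18). By Cauchy's estimate, a term of size $O(\epsilon^j)$ contributes $O(\epsilon^je^{-N\beta\mu_0})$ to $\Omega_N$. Since $\Omega^{\rm BU}[\delta_0]$ is bounded, we also have $|\Omega_N|\le Ce^{-N\beta\mu_0}$, uniformly in $N$.

### B. Winding expansion of the first-order term

The vacuum propagators in imaginary time are

$$
S(\tau,\varepsilon)=\mathrm{sgn}(\varepsilon)\,\theta(\varepsilon\tau)\,e^{-\varepsilon\tau},\qquad
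\tilde D(\tau)=4G_D\,\delta(\tau)+\int d\sigma(M)\,\frac{e^{-\omega_M|\tau|}}{2\omega_M}.
$$

At a jump, $\delta(\tau)$ takes the mean of the two limits, as required by symmetric summation. A geometric series and Poisson summation give

$$
S_a(\tau,\varepsilon)=\sum_l(-x_a)^lS(\tau+l\beta,\varepsilon),\qquad
T\sum_nD(z_n)e^{z_n\tau}=\sum_j(x_ax_b)^{-j}\tilde D(\tau+j\beta).
$$

The product $S_aS_b$ acquires the factor $(x_ax_b)^{-1}$ under $\tau\to\tau+\beta$. In $T\sum_nD\Pi_c$ the sum over $j$ therefore extends the $\tau$ integral of Eq. (7) to the whole real line. The terms in which both quark lines have the same winding number make up $\Pi_0$, and they cancel in $B_c$. Summing the remaining terms over the color pairs gives

$$
\Omega^{(1)}=-\sum_{l>l'}(-\lambda)^{l+l'}\,(t_lt_{l'}-t_{l+l'})\,J_{l,l'},\tag{21}
$$

$$
J_{l,l'}=N_f\int_q\int_pw\sum_{s,s'}\kappa_{ss'}\int_{-\infty}^{\infty}d\tau\,\tilde D(\tau)\,S(\tau+l\beta,sE)\,S(\tau+l'\beta,s'E').\tag{22}
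$$

To bound $J_{l,l'}$ we use $|S(\tau,\pm E)|\le e^{-m|\tau|}$ and

$$
|\tau+l\beta|+|\tau+l'\beta|=\max\{(l-l')\beta,\ |2\tau+(l+l')\beta|\}.
$$

The maximum is at least the weighted mean of its arguments, with weights $1-\mu_0/m$ and $\mu_0/m$. Since $\int d\tau\,\tilde D(\tau)e^{2\mu_0|\tau|}$ is bounded, we find

$$
|J_{l,l'}|\le C\,e^{-\beta[(m-\mu_0)(l-l')+\mu_0|l+l'|]}.\tag{23}
$$

The color factors grow at most geometrically in $|l|+|l'|$, so the series (21) converges absolutely on $|\lambda|=1$. For the contact and continuum parts of $\tilde D$, the bound (23) holds for every $\mu_0<m$.

### C. Sectors with $N\ge2$

Fix $k\ge1$ and $0<\eta<\min(m-m_D/2,\ m_D)$, and choose $\mu_0$ sufficiently close to $m_D/2$.

Let first $N=2k$. The terms of order $\epsilon$ in Eq. (20) contribute $O(e^{-\beta[m+(2k-1)\mu_0]})$. The coefficient of $\lambda^{2k}$ in $3g^+_\Phi$ is $t_{-k}e^{-k\beta\omega}$. Integrating it with $\delta_0/\pi$ gives $t_{-k}T\rho_k/k+O(e^{-2k\beta m})$. Hence

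$$
\boxed{\ \Omega_{2k}=-t_{-k}\,\frac Tk\,\rho_k+O\big(e^{-\beta(km_D+\eta)}\big).\ }\tag{24}
$$

Now let $N=2k+1$. There is no contribution from $\Omega^{\rm BU}[\delta_0]$. Three further contributions are $O(e^{-\beta(m+km_D+\eta)})$:

- The terms of order $\epsilon^2$ give $O(e^{-\beta[2m+(2k-1)\mu_0]})$.
- The terms of Eq. (21) with $l-l'\ge3$ give $O(e^{-\beta[3m+(2k-2)\mu_0]})$, by Eq. (23).
- The contact and continuum parts of $J_{k+1,k}$ are bounded by Eq. (23) with $\mu_0$ close to $m$.

Only the pole part of $J_{k+1,k}$ remains. We shift $\tau\to\tau-k\beta$. For $-\beta<\tau<k\beta$ the integrand, summed over $s$ and $s'$, is

$$
\frac Z{2E_D}\,e^{-\beta(E+kE_D)}\,e^{(E_D-E)\tau}\Big[\kappa_+\theta(\tau)e^{-E'\tau}-\kappa_-\theta(-\tau)e^{E'\tau}\Big].
$$

Its decay rates $E+E'-E_D\ge\omega_{2m}-E_D$ and $E_D-E+E'\ge E_D-|\mathbf q|$ have positive lower bounds. Its integral over all $\tau$ is $(Z/2E_D)\,e^{-\beta(E+kE_D)}R(E_D)$.

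Outside the stated interval, both this expression and the true integrand decay exponentially from their values at the endpoints. These values are $O(e^{-(2k+1)\beta m})$ at $\tau=k\beta$ and $O(e^{-\beta[m+(k+1)m_D]})$ at $\tau=-\beta$, which is within the same error.

We therefore define

$$
K_k=N_f\int_q\int_pw\,\frac{Z\,R(E_D)}{2E_D}\,e^{-\beta(E+kE_D)}\simeq\frac{N_fZ}{m_D(2m-m_D)}\,\rho\,\rho_k .\tag{25}
$$

The last form follows from Laplace's method at $\mathbf p=\mathbf q=0$. The integrand is positive by Eq. (13), since $EE_D-\mathbf p\cdot\mathbf q\ge mm_D>m_D^2/2$. The odd sectors are then

$$
\boxed{\ \Omega_{2k+1}=(t_kt_{k+1}-t_{2k+1})\,K_k+O\big(e^{-\beta(m+km_D+\eta)}\big).\ }\tag{26}
$$

### D. Sectors with $N=0$ and $N=1$

Here $\Omega^{\rm BU}[\delta_0]$ does not contribute, and we take $\mu_0=0$. As $T\to0$, the weight $e^{-\beta E}/\rho$ concentrates at $\mathbf p=0$. The function $R$ is bounded and continuous for $z$ near $i\nu$ with $\nu\ne0$. For $z\to i\nu$ and almost every $\mathbf q$ it follows that

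$$
\frac{B_c}{\rho}\to N_fw_0\big[(x_a+x_b)R_0+(x_a^{-1}+x_b^{-1})R_0^*\big],\qquad R_0=\frac{2i\nu}{\nu^2+q^2+2im\nu},\tag{27}
$$

where $w_0=w|_{\mathbf p=0}$. The convergence is uniform for bounded $x_a^{\pm1}$. Note that $\mathrm{Re}\,R_0=m|R_0|^2$.

The bounds (19) provide an integrable majorant. By dominated convergence, the Matsubara sums in $\Omega^{(1)}/\rho$ and $\Omega^{(2)}/\rho^2$ become integrals over $\nu$. The constants we need are

$$
I_j=\int\frac{d\nu}{2\pi}\int_qw_0\,\frac{4\nu^2\,D(i\nu)^j}{(\nu^2+q^2)^2+4m^2\nu^2},\qquad j=1,2,\tag{28}
$$

which are finite and positive. The coefficient of $\lambda$ in $\Omega^{(1)}$ gives

$$
\boxed{\ \Omega_1=2N_f\,m\,I_1\,\rho\,\big[3\bar\Phi+o(1)\big].\ }\tag{29}
$$

For $N=0$ we first show that $\Omega^{(1)}$ is negligible. By Eq. (23), the terms $J_{l,-l}$ with $l\ge2$ sum to $O(e^{-4\beta m})$. In $J_{1,-1}$ the region $|\tau|>\beta$ gives $O(e^{-\beta(2m+m_D)})$.

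For $|\tau|<\beta$ only $s=+$, $s'=-$ contributes. Its $\tau$ integral is bounded in modulus by $\kappa_-e^{-\beta(E+E')}D(E-E')$. The propagator here has a spacelike argument and is bounded. Since $\kappa_-\le(p^2+p'^2)/m^2$, we obtain $J_{1,-1}=O(T\rho^2)$.

The leading term thus comes from the cross term in the square of Eq. (27). Its color factor is

$$
\sum_{a<b}(u_a+u_b)(u_a^{-1}+u_b^{-1})=3+9\Phi\bar\Phi .
$$

The remainder in Eq. (20) is $O(\rho^3)$, so

$$
\boxed{\ \Omega_0=-N_f^2\,I_2\,\rho^2\,\big[3+9\Phi\bar\Phi+o(1)\big].\ }\tag{30}
$$

Equations (24), (26), (29) and (30) are our second result. If there is no bound state, Secs. IV A, B and D hold unchanged with $m_D$ replaced by $2m$.

## V. Results

### A. Suppression law in the confining background

At $\Phi=\bar\Phi=0$ the $u_a$ are the cube roots of unity. Multiplying $\lambda$ by $e^{2\pi i/3}$ only permutes the $x_a$, so $\Omega_N=0$ unless $N$ is a multiple of three.

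Fix a real $\mu$ with $|\mu|<m_D/2$. The sectors with $|N|\ge9$ sum to $O(e^{-9\beta(\mu_0-|\mu|)})$. For $\mu_0$ close to $m_D/2$ this is exponentially smaller than the $|N|=6$ term, also after any fixed number of derivatives in $\mu$. The diquark pressure $P_D=\Omega_{\rm vac}-\Omega_D$ is therefore

$$
P_D\simeq3N_f^2I_2\,\rho^2+6K_1\cosh\frac{3\mu}T+2T\rho_3\cosh\frac{6\mu}T .\tag{31}
$$

The three terms describe a quark-antiquark pair, a quark-diquark pair and three diquarks. All are positive, so no cancellation can occur, and

$$
-\lim_{T\to0}T\ln P_D=\min\{\,2m,\ \ m+m_D-3|\mu|,\ \ 3m_D-6|\mu|\,\}.\tag{32}
$$

The result of Ref. [6] corresponds to the last term of Eq. (31). That term is the leading one if and only if

$$
3|\mu|\ge2m_D-m .\tag{33}
$$

Indeed, Eq. (33) says that the third entry in Eq. (32) does not exceed the second. It also implies that the second is smaller than $2m$. In the case of equality, the prefactor $T^{5/2}$ of $T\rho_3$ dominates the prefactor $T^3$ of $K_1$.

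The diquark contribution to the baryon density is

$$
n_B\simeq\frac{6K_1}T\sinh\frac{3\mu}T+4\rho_3\sinh\frac{6\mu}T .\tag{34}
$$

Its first term exceeds the baryon density of the mean-field quark gas by the factor $e^{(2m-m_D)/T}$, up to a power of $T$. At $\mu=0$ the ratio $\chi_4/\chi_2$ of baryon-number cumulants of the diquark contribution tends to $1$ for $m_D>m/2$, and to $4$ otherwise. The last term of Eq. (31) alone always gives $4$.

We illustrate this with the masses quoted in Ref. [6], where $m=319$ MeV. The table lists activation energies at $\mu=0$ in MeV.

| $G_D/G_S$ | $m_D$ | Eq. (5), $P_D$ and $\chi_2$ | exact, $P_D$ | exact, $\chi_2$ |
|---|---|---|---|---|
| 1 | 582 | 1746 | 638 | 901 |
| 3/2 | 138 | 414 | 414 | 414 |

The superstrong coupling $G_D/G_S=3/2$, used for the main illustration in Ref. [6], satisfies Eq. (33). For $G_D=G_S$ that condition requires $3|\mu|\ge845$ MeV. At the Fierz value $G_D/G_S=3/4$ the diquark is unbound. Then Eq. (30) and the bound on $\Omega_N$ give the activation energy $2m=638$ MeV for $P_D$ at $\mu=0$.

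### B. The quark-diquark exchange term

For a general background, Eq. (2) gives $t_1t_2-t_3=9\Phi\bar\Phi-3$. Thus

$$
\Omega_3=(9\Phi\bar\Phi-3)\,K_1+O\big(e^{-\beta(m+m_D+\eta)}\big).\tag{35}
$$

The color factor is the octet character minus twice the singlet character. It equals $6$ in the NJL model, where Pauli blocking lowers the pressure. It changes sign at $\Phi\bar\Phi=1/3$ and equals $-3$ in the confining background.

The mechanism can be read off from the diquark pole. Near $z=E_D$ the function (12) is analytic and $O(\epsilon)$. By Rouché's theorem, the pole of color $c$ lies at

$$
\omega_c=E_D+\frac Z{2E_D}\,B_c(E_D,\mathbf q)+O(\epsilon^2).
$$

At $\Phi=\bar\Phi=0$ the shifts cancel in the color average to order $\epsilon$. They do not cancel when weighted with the diquark fugacities. Inserting $\omega_c$ into $T\sum_c\int_q\ln(1-x_ax_be^{-\beta\omega_c})$ reproduces the leading term of Eq. (26).

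The odd sectors with $N\ge3$ thus belong to the thermal part of the pole contribution. They survive if the Landau cut and the zero-point energy are discarded, as in Ref. [6]. Their asymptotic coefficients depend only on $m$, $m_D$ and $Z$, whereas $I_1$ and $I_2$ depend also on the cutoffs.

Weak binding provides a check on the coefficient. With $a=[m(2m-m_D)]^{-1/2}\to\infty$, Eq. (9) gives $Z\simeq16\pi/(N_fma)$. The coupling in Eq. (25) then becomes $8\pi a/m$. For the reduced mass $2m/3$ this corresponds to the scattering length $8a/3$, the known Born value for a fermion and a dimer [14].

### C. Mean-field Polyakov loop

On the mean-field solution $\Phi$ is small but not zero. At low $T$ and small $\Phi$, the polynomial potential of Ref. [3] behaves as $\mathcal U\simeq\gamma T\Phi\bar\Phi$ with a constant $\gamma>0$. The thermal quark term is $-6N_fT\rho\,(\lambda\bar\Phi+\Phi/\lambda)$. For bounded $\mu/T$, stationarity gives $\Phi\simeq6N_f\lambda\rho/\gamma$ and $\bar\Phi\simeq6N_f\rho/(\lambda\gamma)$.

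The leading term of Eq. (5) is $-3\Phi T\rho_1\lambda^2$. It now has the same exponential order and the same $\mu$ dependence as Eq. (35). The error term in Eq. (24) for $k=1$ is holomorphic and vanishes at $\Phi=\bar\Phi=0$. By the Schwarz lemma it carries an extra factor $|\Phi|+|\bar\Phi|$. Hence

$$
\frac{\lambda^2\Omega_2}{\lambda^3\Omega_3}\simeq\frac{6\,m_D(2m-m_D)}{\gamma Z}\,T\to0 .\tag{36}
$$

The exchange term therefore dominates the single-diquark term on the mean-field solution as well.

### D. Other numbers of colors

The estimates of Sec. IV hold for each color pair separately. They apply to antisymmetric diquarks for any $N_c$, with the following color factors:

- In Eq. (24), $t_{-k}$ becomes $(t_k^2-t_{2k})/2$.
- Equation (26) is unchanged.
- In Eq. (29), $6\bar\Phi$ becomes $(N_c-1)t_1$.
- In Eq. (30), $3+9\Phi\bar\Phi$ becomes $N_c(N_c-2)+t_1t_{-1}$.

In the center-symmetric background $t_l=0$ for $0<l<N_c$, and $t_{N_c}=(-1)^{N_c-1}N_c$. The sector with baryon number one is then

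$$
\Omega_{N_c}\simeq\begin{cases}-T\rho_k,&N_c=2k,\\[2pt]-N_cK_k,&N_c=2k+1.\end{cases}\tag{37}
$$

For even $N_c$ the Bose function alone gives this term. For every odd $N_c$ it arises from color-dependent Pauli blocking.

## VI. Conclusions

We have performed the color trace of the Gaussian diquark potential in the PNJL model exactly. The generalized Bose function of Ref. [6] remains valid as a summation kernel. The Pauli blocking factor, however, is $3f^+_\Phi(E)-n(E+z-3\mu)$ instead of $2f^+_\Phi(E)$.

The resulting suppression law is Eq. (32). All states of nonzero triality still drop out at $\Phi=\bar\Phi=0$. A diquark can, however, be neutralized by one quark as well as by two further diquarks. At $\mu=0$ the first option dominates whenever $m_D>m/2$, and it gives a positive contribution with baryon number one.

These statements concern the Gaussian approximation on a given background. Equation (15) is exact within that approximation, while the formulas of Secs. IV and V are asymptotic as $T\to0$. We have not evaluated Eq. (15) near the Mott transition. The exchange term is of first order in the quark-diquark interaction, so a nucleon pole would require its resummation.
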